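\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\newcommand{\ub}{\bar u}
\newcommand{\uL}{\bar u_{\rm L}}
\newcommand{\uR}{\bar u_{\rm R}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\xt}{\xi_{\rm tip}}
\newcommand{\xn}{\xi_{\rm nose}}

\begin{document}
\title{Exact interactions between oblique solitons and mean flows in the Kadomtsev--Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The passage of an oblique line soliton through a mean flow is studied by means of exact solutions of the Kadomtsev--Petviashvili II (KPII) equation. Ryskamp, Hoefer and Biondini derived a transmission law for this problem from modulation theory, for slowly varying one-dimensional flows. It is proved here that the law is realized exactly on every smooth, transversally periodic, two-dimensional mean flow joining two constant states, with no assumption of slow variation or small size. The sharp threshold for the construction is a growth rate of the associated heat operator, which the mean flow conserves. For rarefaction waves and dispersive shock waves, the long-time limit of a large family of exact solutions is reduced to a maximization in one real variable, valid also inside the oscillatory zone. This gives the crest of a partial soliton in closed form throughout the transmission regime, and it corrects three predictions of the earlier theory. Some solitons predicted never to meet a rarefaction wave cross it twice, and two families predicted to stay trapped in a dispersive shock wave emerge behind it.
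\end{abstract}

\section{Introduction}

A solitary wave that runs into a change of its background may pass through with a new amplitude, or it may be held back. In the Korteweg--de Vries (KdV) equation, a step in the background develops into a rarefaction wave (RW) or a dispersive shock wave (DSW) \cite{GP}. The fate of an incident soliton has been described by modulation theory \cite{Maiden}, by inverse scattering \cite{ALC} and by the Darboux transformation \cite{MP}. Surface and internal waves, however, seldom arrive parallel to a front. The basic model for oblique incidence is the KPII equation
\begin{equation}\label{kp}
u_t+6uu_x+u_{xxx}+3v_y=0,\qquad v_x=u_y .
\end{equation}

Ryskamp, Hoefer and Biondini \cite{RHB} analyzed the oblique problem with the soliton modulation equations. Their main result is a transmission law. A soliton with amplitude $a$ and inclination $q>0$ on the background $\ub$ keeps the values of
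\begin{equation}\label{law}
R_\pm=\ub+\tfrac12\,(q\pm\sqrt a)^2,\qquad \sigma=\sgn(a-q^2),
\end{equation}
and it reaches a new background $\ub_1$ when $R_->\ub_1$. From this law they assembled a phase diagram for a partial soliton, supported on a half-line, that meets a step. The derivation is formal and is supported by simulations. It does not enter the interior of the DSW, and two-dimensional mean flows were left as an open problem.

Modulation theory has also been developed for truncated, bent and resonant solitons on a constant background \cite{RMBH,HKLS,WH}. The closest later work is that of Biondini, Bonnemain, Doyon, El and Roberti \cite{BBDER}. They obtained the slope of an infinite trial soliton inside a one-dimensional RW or DSW from a formally derived kinetic equation, and checked it numerically. They do not treat partial solitons. We know of no proof of \eqref{law} for KPII.

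This paper contains three results.
\begin{enumerate}
\item The law \eqref{law} is realized by exact solutions on every mean flow that is periodic in $y$ and tends to constants as $x\to\pm\infty$. The flow may be large and may vary rapidly in both directions. The transmission condition becomes $R_->\lambda_*$, where $\lambda_*$ is a conserved quantity of the flow (Theorem~\ref{t1}).
\item On a RW or a DSW, the long-time limit of an infinite-dimensional family of exact solutions is given by one explicit maximization. This includes the local waveform inside the DSW (Theorem~\ref{t2}).
\item The family contains solutions whose large-scale initial data are the partial solitons of \cite{RHB}, for all parameters with $R_-$ above both backgrounds. Their crests are found explicitly (Theorem~\ref{t3}). The outcome differs from the phase diagram of \cite{RHB} on three open sets of parameters.
\end{enumerate}
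These are results about exact solutions. We do not prove their stability, and we do not treat data that violate the transmission condition.

The main tool, the Darboux transformation, is classical \cite{MS}. It was applied to KdV solitons on a RW in \cite{MP} and on a cnoidal wave in \cite{HMP}. In the form of a Miura map it underlies the stability theory of line solitons in \cite{MT,Pompili}. Reading a soliton pattern from the dominant exponentials of a tau function goes back to \cite{BK,CK}, and constructing positive solutions from Harnack's inequality is a standard technique.

Section~\ref{s2} fixes the notation and the classes of mean flows. Section~\ref{s3} proves the transmission law, and section~\ref{s4} derives the long-time limit. Section~\ref{s5} works through the four configurations of \cite{RHB}, and section~\ref{s6} concludes. The calculations for the cnoidal wave are in appendix~\ref{app}.

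\section{Problem formulation and preliminary considerations}\label{s2}

\subsection{Line solitons}
The independent variables of \cite{RHB} are $(\sqrt6\,x,2\sqrt3\,y,6\sqrt6\,t)$, with the same $u$. Our speeds $x/t$ are therefore six times theirs. We keep their parameters $a$ and $q$. A line soliton on a constant background is
\begin{equation}\label{sol}
u=\ub+\tfrac12(k_2-k_1)^2\sech^2(\theta/2),\qquad (\theta_x,\theta_y)=(k_2-k_1,\;k_2^2-k_1^2),
\end{equation}
with $k_{1,2}=(q\mp\sqrt a)/\sqrt2$. Hence
\begin{equation}\label{dict}
R_-=\ub+k_1^2,\qquad R_+=\ub+k_2^2,\qquad \sigma=-\sgn(k_1k_2).
\end{equation}

\subsection{Darboux transformation}
Given a solution $(\ub,\bar v)$ of \eqref{kp}, put
\[
\cL=\partial_x^2+\ub-\partial_y,\qquad \cB=-4\partial_x^3-6\ub\,\partial_x-3\ub_x-3\bar v .
\]
Equation \eqref{kp} says that $\partial_t-\cB$ commutes with $\cL$. We use the following fact \cite{MS}. If $\tau$ has no zeros, $\cL\tau=0$ and $\tau_t=\cB\tau$, then
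\begin{equation}\label{dt}
u=\ub+2(\log\tau)_{xx},\qquad v=\bar v+2(\log\tau)_{xy}
\end{equation}
also solves \eqref{kp}. A function $e^{\lambda y}\phi$ satisfies the two linear equations when
\begin{equation}\label{lax}
\cL\phi=\lambda\phi,\qquad \phi_t=\cB\phi .
\end{equation}

\subsection{Mean flows}
Let $\cC=\R\times(\R/\ell\mathbb Z)$, and let $I$ be a time interval containing $0$.

\begin{definition}\label{d1}
A \emph{periodic mean flow} is a real solution of \eqref{kp} with $\ub,\bar v\in C(I;C_b^j(\cC))$ for every $j$, such that for each $t$, uniformly in $y$, $\ub\to\uL$ as $x\to-\infty$ and $\ub\to\uR$ as $x\to+\infty$.
\end{definition}

Smooth KdV steps are examples, for all times \cite{EGT}. For two-dimensional examples, add to such a step a perturbation $w$ with $w,\partial_x^{-1}w_y\in H^\infty(\cC)$ at $t=0$. The usual energy method gives a local solution $w\in C(I;H^\infty)$, and Duhamel's formula keeps $\partial_x^{-1}w_y$ in the same space. Global solutions on the zero background are constructed in \cite{MST}.

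For the long-time analysis we take $\{\uL,\uR\}=\{0,1\}$ and write $\xi=x/t$. The RW has $\uL=0$, edges $\xi=0,6$ and local state
\[
U_\xi=0\quad(\xi<0),\qquad U_\xi=\xi/6\quad(0<\xi<6),\qquad U_\xi=1\quad(\xi>6).
\]
The DSW has $\uL=1$ and edges $\xi=-6,4$. Its local state is $1$ for $\xi<-6$ and $0$ for $\xi>4$. Between the edges it is the cnoidal wave \cite{GP}
\begin{equation}\label{gp}
U_\xi(x)=1+\beta-2\gamma(x),\qquad \gamma=\beta\sn^2(x\,|\,\beta),\qquad
\xi=2(1+\beta)-\frac{4\beta(1-\beta)}{\beta-\langle\gamma\rangle},
\end{equation}
where $0<\beta<1$ and $\langle\cdot\rangle$ is the average over a period. The three open intervals cut out by the edges are called \emph{sectors}.

\begin{definition}\label{d2}
A \emph{Riemann mean flow} is a $y$-independent mean flow on $I=[0,\infty)$, with $\bar v=0$, limits $0$ and $1$, and $\ub(x,0)\le1$, that has the following property.

(M) If $t_n\to\infty$, $x_n/t_n\to\xi$ and $\xi$ is not an edge, then a subsequence of $\ub(x_n+\cdot\,,t_n)$ converges locally uniformly to a translate of $U_\xi$.
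\end{definition}

Property (M) is the leading-order content of the known long-time asymptotics for KdV steps. See \cite[Theorem~1.1]{AELT} for the RW and \cite{EGKT} for the DSW, with the error analysis for the oscillatory sector in \cite{EPT,Pior}. After a sign change and a Galilean shift, these results apply to smooth steps that approach their limits, with derivatives, like $O(e^{-C|x|})$ for some $C>1$, and that have no eigenvalue or threshold resonance. The bound $\ub(x,0)\le1$ excludes both. For example, $\ub(x,0)=\frac12(1\pm\tanh2x)$ generates a Riemann mean flow. We use nothing about the edge regions.

\section{Exact soliton--mean solutions}\label{s3}

Let $P(y,y';t)$ be the propagator of $\psi_y=\psi_{xx}+\ub\psi$ on $L^2(\R)$, at fixed $t$. Define
\[
\lambda_*=\lim_{y\to\infty}y^{-1}\log\|P(y,0;t)\| .
\]
The limit exists by periodicity and submultiplicativity. For a $y$-independent flow it is the top of the spectrum of $\partial_x^2+\ub$.

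\begin{theorem}\label{t1}
For a periodic mean flow, $\lambda_*$ is independent of $t$, and
\begin{equation}\label{bounds}
\max(\uL,\uR)\le\lambda_*\le\sup\ub(\cdot,\cdot,0).
\end{equation}
\begin{enumerate}
\item[(i)] For every $\lambda>\lambda_*$, the system \eqref{lax} has positive solutions $\phi^\pm_\lambda$ on $\cC\times I$. For each $t$ and uniformly in $y$,
\begin{equation}\label{slopes}
(\partial_x,\partial_y,\partial_x^2)\log\phi_\lambda^\pm\to\bigl(\pm\sqrt{\lambda-\uL},\,0,\,0\bigr)\qquad\text{as }x\to-\infty,
\end{equation}
and the same holds with $\uR$ as $x\to+\infty$.
\item[(ii)] Let $\lambda_1\ne\lambda_2$ exceed $\lambda_*$, and let $\phi_j$ be either of $\phi^\pm_{\lambda_j}$. Then \eqref{dt} with
\begin{equation}\label{two}
\tau=e^{\lambda_1y}\phi_1+e^{\lambda_2y}\phi_2
\end{equation}
is a nonsingular solution of KPII, bounded on compact time intervals. As $x\to-\infty$ it approaches the soliton \eqref{sol} on the background $\uL$, with $k_j=\pm\sqrt{\lambda_j-\uL}$. As $x\to+\infty$ it approaches the soliton on $\uR$ with $k_j=\pm\sqrt{\lambda_j-\uR}$, with the same signs. Thus $R_+$, $R_-$ and $\sigma$ are exactly equal on the two sides.
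\item[(iii)] Conversely, let $\lambda_1\neq\lambda_2$, and let $\phi_j$ be nontrivial real solutions of $\cL\phi_j=\lambda_j\phi_j$ on $\cC$ at some time. If \eqref{two} has no zeros in $\R^2$, then $\lambda_1,\lambda_2\ge\lambda_*$.
\end{enumerate}
\end{theorem}

If the initial flow nowhere exceeds its higher limit, \eqref{bounds} gives $\lambda_*=\max(\uL,\uR)$. The threshold is then the one in \cite{RHB}, whatever the transverse structure of the flow.

\begin{proof}
Constants are uniform for $t$ in compact subsets of $I$.

\emph{Step 1: conservation of $\lambda_*$.} The operator $\cB+3\bar v$ is skew-symmetric on $L^2(\R)$. So $\chi_t=\cB\chi$, with $y$ as a parameter, has a propagator $V(t,y)$ that preserves smoothness. Both $V$ and $V^{-1}$ are bounded uniformly in $y$. If $\cL\psi=0$ at $t=0$, then $\cL V\psi$ solves $\chi_t=\cB\chi$ with zero data and so vanishes. Hence
\[
P(y,y';t)=V(t,y)\,P(y,y';0)\,V(t,y')^{-1},
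\]
and $\lambda_*$ is constant. The upper bound in \eqref{bounds} is the $L^2$ energy estimate.

\emph{Step 2: three tools.} Fix $\lambda>\lambda_*$.

(a) The inverse $G=(\lambda-\cL)^{-1}$ on $\cC$ is
\[
(Gb)(\cdot,y)=\int_{-\infty}^y e^{-\lambda(y-y')}P(y,y')\,b(\cdot,y')\,dy'.
\]
It preserves positivity and is bounded on $L^2(\cC)$. By parabolic regularity it is bounded on every $H^j(\cC)$, and by the resolvent identity it is $C^1$ in $t$.

(b) Suppose $z\in H^\infty(\cC)$ solves $\cL z=\lambda z$ for $x<N$, and $z\le0$ on $x=N$. Then $z\le0$ for $x<N$. Indeed, the maximum principle gives $z(\cdot,y)\le e^{-\lambda(y-y')}P(y,y')z_+(\cdot,y')$ there, and the right side tends to zero in $L^2$ as $y'\to-\infty$.

(c) A nonnegative periodic solution of $\cL z=\lambda z$ in $|x-N|<1$ satisfies $\sup z\le C\inf z$ on $|x-N|\le\frac12$, with $C$ independent of $N$. This is the parabolic Harnack inequality \cite{Moser} combined with periodicity in $y$. If $z>0$, interior estimates then bound all spatial derivatives of $\log z$ at $x=N$. This tool holds for every real $\lambda$.

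\emph{Step 3: construction of $\phi^+_\lambda$.} Take a smooth $b(x)\ge0$, $b\not\equiv0$, supported in $[1,2]$. Put
\[
b_N=b(\cdot-N),\qquad \psi_N=Gb_N,\qquad \chi_N=(\partial_t-\cB)\psi_N=-G\cB b_N .
\]
The last equality is the commutation relation. Both $\psi_N$ and $\chi_N$ are bounded in every $H^j$, uniformly in $N$, and solve $\cL z=\lambda z$ for $x<N+1$. Also $\psi_N>0$. Comparison with the constant potential $\inf\ub$ gives $\psi_N\ge c>0$ on $x=N$. By (b), the ratio $w_n=\chi_n/\psi_n$ is bounded on $x\le n$, uniformly in $n$.

For $N\le n$, let $\overline w(N)$ and $\underline w(N)$ be the supremum and infimum of $w_n$ on $x\le N$. By (b) they are attained on $x=N$. Apply (c) on the circle $x=N-1$ to $\psi_n$, $(\overline w(N)-w_n)\psi_n$ and $(w_n-\underline w(N))\psi_n$. Adding the two resulting inequalities gives
\[
\overline w(N-1)-\underline w(N-1)\le\frac{C-1}{C+1}\,\bigl(\overline w(N)-\underline w(N)\bigr).
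\]
Therefore $w_n-w_n(0,0,t)\to0$ locally uniformly as $n\to\infty$. Set
\[
\varphi_n=\frac{\psi_n}{\psi_n(0,0,0)}\exp\Bigl(-\int_0^tw_n(0,0,t')\,dt'\Bigr),
\quad\text{so that}\quad
(\partial_t-\cB)\varphi_n=\bigl(w_n-w_n(0,0,t)\bigr)\varphi_n .
\]
By (c) and this equation, $\log\varphi_n$ is locally bounded, together with its spatial derivatives and its first time derivative. A subsequence of $\varphi_n$ converges to a positive solution $\phi^+_\lambda$ of \eqref{lax}.

By (b) and (c), $\varphi_n\le C\varphi_n(N,0,t)\,\psi_N$ on $x\le N\le n$. In the limit,
\begin{equation}\label{l2}
\|\phi^+_\lambda(\cdot,\cdot,t)\|_{L^2(x<N)}\le C\,\phi^+_\lambda(N,0,t)\qquad\text{for all }N .
\end{equation}

\emph{Step 4: the limits.} Let $N\to-\infty$ or $N\to+\infty$, and let $\ub_\infty$ be the corresponding limit of $\ub$. By (c), subsequences of $\phi^+_\lambda(x+N,y,t)/\phi^+_\lambda(N,0,t)$ converge, with derivatives, to positive periodic solutions of
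\[
f_{xx}-f_y=(\lambda-\ub_\infty)f .
\]
By \eqref{l2}, $f\in L^2(x<0)$. The $y$-average of $f$ is then a positive solution of $f''=(\lambda-\ub_\infty)f$ that is square integrable at $-\infty$. This forces $\lambda>\ub_\infty$, which proves the lower bound in \eqref{bounds}. The average is a multiple of $e^{kx}$, where $k=\sqrt{\lambda-\ub_\infty}$.

The $j$th Fourier coefficient of $f$, for $j\neq0$, is a combination of $e^{\pm\omega x}$ with $\omega^2=k^2+2\pi ij/\ell$, so $\operatorname{Re}\omega>k$. Since $f>0$, its modulus is at most the average. It therefore vanishes, and $f=e^{kx}$. This proves \eqref{slopes} for $\phi_\lambda^+$. Sending the source $b_N$ to $-\infty$ instead gives $\phi^-_\lambda$.

\emph{Step 5: proof of (ii).} Put $\theta_j=\lambda_jy+\log\phi_j$ and $\theta=\theta_2-\theta_1$. Then
\[
u=\ub+2\,\frac{e^{\theta_1}\theta_{1,xx}+e^{\theta_2}\theta_{2,xx}}{e^{\theta_1}+e^{\theta_2}}+\tfrac12\theta_x^2\sech^2(\theta/2).
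\]
This is bounded by (c). By \eqref{slopes}, both relations in \eqref{sol} hold up to $o(1)$ as $x\to\pm\infty$, uniformly in $y$. The function $\theta-(\lambda_2-\lambda_1)y$ is periodic, so the crest $\theta=0$ meets every line $x=\text{const}$. Now use \eqref{dict}.

\emph{Step 6: proof of (iii).} We may assume $\tau>0$. Letting $y\to\pm\infty$ through multiples of the period gives $\phi_j\ge0$, and then $\phi_j>0$ by (c). Drop the index $j$. Limits of translates, as in Step 4, give positive solutions of $f''=(\lambda-\ub_\infty)f$ on $\R$. So $\lambda\ge\max(\uL,\uR)$.

Let $\lambda'>\lambda$, and choose $N$ with $\ub\le\lambda'$ for $|x|\ge N$. For large $K$ we have $(\lambda'-\cL)(1+K\phi)\ge0$. Hence $e^{-\lambda'(y-y')}P(y,y')1\le1+K\phi$. This bounds the left side for $|x|\le N$, and the maximum principle extends the bound to $|x|\ge N$.

Since $P(1,0)$ maps $L^1$ to $L^\infty$, the kernel of $P(y,0)$ is at most $Ce^{\lambda'y}$ for $y\ge1$. It is also at most $e^{Cy}$ times the heat kernel. Use the first bound for $|x-x'|\le C'y$ and the second elsewhere, with $C'$ large. Schur's test gives $\|P(y,0)\|\le Cye^{\lambda'y}$. Thus $\lambda_*\le\lambda'$ for every $\lambda'>\lambda$.
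\end{proof}

For a $y$-independent flow with $\bar v=0$, the construction gives the $y$-independent Weyl solutions, and \eqref{lax} reads
\begin{equation}\label{lax1}
\phi_{xx}=(\lambda-\ub)\phi,\qquad \phi_t=-(4\lambda+2\ub)\phi_x+\ub_x\phi .
\end{equation}
The phase shift, which leading-order modulation theory does not determine, is then explicit. If the initial flow has integrable tails, then $\phi_j\sim C_j^{\rm L,R}e^{k_jx}$ at the two ends at $t=0$. By \eqref{lax1}, time evolution multiplies these asymptotics by $e^{-(4k_j^3+6\ub_{\rm L,R}k_j)t}$. The constant in the soliton phase $\theta$ therefore changes across the flow by $\log\bigl(C_2^{\rm R}C_1^{\rm L}/(C_1^{\rm R}C_2^{\rm L})\bigr)$ at all times.

\section{Long-time interactions with rarefaction and dispersive shock waves}\label{s4}

\subsection{A family of exact solutions}
From now on $\ub$ is a Riemann mean flow, so $\lambda_*=1$. For real $\kappa\ne0$ write
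\[
\lambda=1+\kappa^2,\qquad \phi_\kappa=\phi_\lambda^{\sgn\kappa},\qquad \phi_\kappa(x=0,t=0)=1 .
\]
Let $\rho$ be a finite positive measure with compact support $E$ and no atom at $0$. Assume that either $0\notin E$ or $0$ is an interior point of $E$. Then
\begin{equation}\label{tau}
\tau=\int e^{\lambda y}\phi_\kappa(x,t)\,d\rho(\kappa)
\end{equation}
gives, through \eqref{dt}, a global nonsingular solution $u$ of KPII. Two atoms give the soliton of Theorem~\ref{t1}, and three give a resonant Y-soliton. We show below that an interval gives a partial soliton.

For the local state $U=U_\xi$, let $f_\kappa$ be the positive solution of $f''=(\lambda-U)f$ with $f_\kappa(0)=1$ and logarithmic derivative
\begin{equation}\label{M}
M_\kappa=k:=\sgn(\kappa)\sqrt{\lambda-U}\quad(U\text{ constant}),\qquad
M_\kappa=\frac{\kappa\sqrt{\lambda(\lambda-\beta)}-\gamma'/2}{\lambda-\gamma}\quad(\text{DSW interior}).
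\end{equation}
The same notation is used for translates of $U_\xi$. Define
\[
p(\xi,\kappa)=\langle M_\kappa\rangle,\qquad s(\xi,\kappa)=\bigl\langle(\xi-4\lambda-2U)M_\kappa\bigr\rangle .
\]
Both are odd in $\kappa\neq0$, and $p$ is strictly increasing. Direct substitution and appendix~\ref{app} give
\begin{align}
s&=Xk-4k^3,\qquad X=\xi-6U, &&U\text{ constant},\label{sconst}\\
s&=-12\int_0^\kappa(\lambda-\mu)\sqrt{1-\beta/\lambda}\;d\kappa,\qquad \mu=\frac{\xi+6-6\beta}{12}, &&\text{DSW interior}.\label{sdsw}
\end{align}
In \eqref{sdsw}, $0<\mu<\beta$. Up to normalization, this $s$ is the $g$-function of \cite{EGKT}.

Call a sector \emph{low} if $U$ is a constant less than $1$ there, and put $g=\sqrt{1-U}$. In a low sector $k$ jumps from $-g$ to $g$ at $\kappa=0$. We define all quantities at $\kappa=0$ by the one-sided limit that has the larger $s$. Thus $k(0)=\varsigma g$, where $\varsigma=\sgn(X-4g^2)$. This sign is $-1$ for the RW and $+1$ ahead of the DSW. With this convention
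\[
\Theta(\kappa)=\lambda\eta+s(\xi,\kappa)
\]
is upper semicontinuous. Let $\mathcal M(\xi,\eta)$ be its set of maximizers on $E$.

\subsection{The long-time limit}

\begin{theorem}\label{t2}
Let $\eta\in\R$, and suppose that $\xi$ is not an edge.
\begin{enumerate}
\item[(i)] As $t\to\infty$, $t^{-1}\log\tau(\xi t,\eta t,t)\to\max_E\Theta$, locally uniformly in $(\xi,\eta)$.
\item[(ii)] Let $t_n\to\infty$ and $(x_n,y_n)/t_n\to(\xi,\eta)$. Along a subsequence, locally uniformly in $(x,y)$,
\begin{equation}\label{local}
u(x_n+x,y_n+y,t_n)\to U(x)+2\partial_x^2\log\int e^{\lambda y}f_\kappa(x)\,d\nu(\kappa),
\end{equation}
where $U$ is a translate of $U_\xi$ and $\nu$ is a probability measure on $\mathcal M(\xi,\eta)$.
\item[(iii)] If $\mathcal M(\xi,\eta)$ has exactly two points, there is $x(t)=\xi t+o(t)$ such that, along $(x(t),\eta t)$, every such $\nu$ gives each point the weight $\frac12$.
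\item[(iv)] At $t=0$ the same statements hold along $(x,y)=r(\xi,\eta)$, $r\to\infty$, $\xi\neq0$, with $U=\uL$ or $\uR$, $s=\xi k$ and $\varsigma=\sgn\xi$.
\end{enumerate}
\end{theorem}

For constant $U$, one maximizer gives the background, and two give the soliton \eqref{sol} with the corresponding values of $k$. Inside the DSW, one maximizer gives a shifted cnoidal wave, and two give a line soliton on a cnoidal background (compare \cite{HMP,LZ}). We call the set of $(\xi,\eta)$ with more than one maximizer the \emph{crest}.

\begin{proof}
\emph{Step 1: local limits of $\phi_\kappa$.} The function $m_\kappa=\partial_x\log\phi_\kappa$ solves
\begin{equation}\label{ric}
m_x=\lambda-\ub-m^2
\end{equation}
on the whole line. It is therefore bounded at each point in terms of $\sup|\lambda-\ub|$ over a unit neighbourhood. By (M), it is bounded for large $t$ when $x/t$ stays in a compact subset of a sector.

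Moreover, $m_\kappa$ increases with $\kappa$. For two parameters of the same sign, the Wronskian has derivative $(\lambda'-\lambda)\phi_\kappa\phi_{\kappa'}$ and vanishes at the end where both solutions decay. For the pair $\pm\kappa$ it is constant, and its sign is given by \eqref{slopes}.

Let $\kappa_n\to\kappa>0$ and $\ub(x_n+\cdot\,,t_n)\to U$. A subsequential limit of $\phi_{\kappa_n}(x_n+\cdot\,,t_n)/\phi_{\kappa_n}(x_n,t_n)$ is positive, so it has the form $f=c_+f_\kappa+c_-f_{-\kappa}$ with $c_\pm\ge0$. Take $0<\kappa'<\kappa$, and let $\tilde f$ be a corresponding limit for $\kappa'$. Then $\tilde f=O(e^{p(\kappa')|x|})$, and $f/\tilde f$ is nondecreasing. If $c_->0$, this ratio would tend to infinity as $x\to-\infty$. Hence $f=f_\kappa$, and
\begin{equation}\label{mlim}
m_{\kappa_n}(x_n+\cdot\,,t_n)\to M_\kappa\qquad\text{locally uniformly}.
\end{equation}
The case $\kappa<0$ is symmetric. In a sector that is not low, $M_\kappa$ is continuous at $\kappa=0$. The inequalities $m_{-\delta}\le m_\kappa\le m_\delta$ for $|\kappa|\le\delta$ then extend \eqref{mlim} to $\kappa_n\to0$.

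\emph{Step 2: growth of $\phi_\kappa$.} Let $\chi\ge0$ be smooth, with unit integral and compact support in a sector. By \eqref{lax1},
\begin{equation}\label{ray}
\frac{d}{dt}\int\log\phi_\kappa(\xi t,t)\,\chi(\xi)\,d\xi
=\int(\xi-4\lambda-2\ub)\,m_\kappa\,\chi\,d\xi-\frac1t\int\ub\,\chi'\,d\xi ,
\end{equation}
where $\ub$ and $m_\kappa$ are evaluated at $(\xi t,t)$. Split the first integral on the right into $x$-windows of large fixed length, and apply (M) and \eqref{mlim} in each. It tends to $\int s\chi\,d\xi$.

The functions $t^{-1}\log\phi_\kappa(\xi t,t)$ are uniformly Lipschitz in $\xi$, because $m_\kappa$ is bounded. Integrating \eqref{ray} in time and shrinking the support of $\chi$ gives
\begin{equation}\label{growth}
t^{-1}\log\phi_\kappa(\xi t,t)\to s(\xi,\kappa),
\end{equation}
locally uniformly in $\xi$ and in $\kappa\ne0$. Averaging $m_\kappa$ in the same way shows that $\partial_\xi s=p$.

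For $0<|\kappa|\le\delta$, the quantity $(\xi-4\lambda-2\ub)m_\kappa$ is at most $\max_\pm(\xi-4-2\ub)m_{\pm\delta}+C\delta^2$. The same argument gives, locally uniformly in $\xi$,
\begin{equation}\label{near0}
\limsup_{t\to\infty}\ \sup_{0<|\kappa|\le\delta}t^{-1}\log\phi_\kappa(\xi t,t)\le s(\xi,0)+C\delta .
\end{equation}

\emph{Step 3: proof of (i) and (ii).} Laplace's method, with \eqref{growth} and \eqref{near0}, proves (i). If the maximum is at $\kappa=0$, the lower bound uses nearby points of $E$ on the side that defines $s(\xi,0)$. The same estimates show that the probability measures
\[
d\nu_n=\tau(x_n,y_n,t_n)^{-1}e^{\lambda y_n}\phi_\kappa(x_n,t_n)\,d\rho(\kappa)
\]
concentrate on $\mathcal M(\xi,\eta)$. Furthermore,
\[
\frac{\tau(x_n+x,y_n+y,t_n)}{\tau(x_n,y_n,t_n)}=\int e^{\lambda y}\,\frac{\phi_\kappa(x_n+x,t_n)}{\phi_\kappa(x_n,t_n)}\,d\nu_n .
\]
By \eqref{mlim} and \eqref{lax1} we may pass to the limit, with two $x$-derivatives. This proves (ii), except for the contribution of $\kappa$ near $0$ in a low sector.

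In that case we show that $m_\kappa(x_n,t_n)$ is close to $\varsigma g$ for $|\kappa|\le\delta$, outside a set of small $\nu_n$-measure. One bound is immediate:
\[
\varsigma m_\kappa(x_n,t_n)\le\varsigma m_{\varsigma\delta}(x_n,t_n)\to\sqrt{g^2+\delta^2}.
\]
Suppose instead that $\varsigma m_\kappa(x_n,t_n)\le g-\epsilon$. Choose $\alpha>0$ so small that, for large $n$, $\lambda-\ub\ge(g-\epsilon/2)^2$ between $x_n$ and $x_n-\varsigma\alpha t_n$. Moving from $x_n$ along this interval, \eqref{ric} makes $\varsigma m_\kappa$ negative within a bounded distance and keeps it negative. Hence
\[
\phi_\kappa(x_n,t_n)\le C\phi_\kappa(x_n-\varsigma\alpha t_n,t_n).
\]
Since $\partial_\xi s(\xi,0)=\varsigma g$, we have $s(\xi-\varsigma\alpha,0)\le s(\xi,0)-g\alpha/2$. By \eqref{near0} and (i), these $\kappa$ carry exponentially small $\nu_n$-measure when $\delta\ll\alpha$. Letting $\delta$ and then $\epsilon$ tend to zero proves (ii).

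\emph{Step 4: proof of (iii) and (iv).} Choose $\kappa_0\ne0$ strictly between the two maximizers. Recall that $\partial_\xi\Theta=p$ is strictly increasing in $\kappa$. So for small $\alpha>0$, all maximizers at $(\xi+\alpha,\eta)$ exceed $\kappa_0$, and all those at $(\xi-\alpha,\eta)$ are below $\kappa_0$. The fraction of $\tau(x,\eta t,t)$ that comes from $\kappa>\kappa_0$ is continuous in $x$. It therefore equals $\frac12$ at some $x=\xi t+o(t)$, which proves (iii).

For (iv), replace \eqref{ray} by $\log\phi_\kappa(x,0)=\int_0^xm_\kappa\,dx$. The remaining steps are unchanged.
\end{proof}

\subsection{Partial solitons}\label{s43}
Now let $E=[\kappa_1,\kappa_2]$, where $\kappa_1<\kappa_2$ and none of $\kappa_1$, $\kappa_2$, $\kappa_1+\kappa_2$ vanishes. For example, $\rho$ may be Lebesgue measure on $E$ plus an atom at each endpoint. Write $\lambda_j=1+\kappa_j^2$. Where $U$ is constant, write $k_j$ for the local value of $k$ at $\kappa_j$.

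At $t=0$ we must maximize $\xi k+\eta k^2$. For $\eta\le0$ and $\xi\neq0$ the maximizer is unique. For $\eta>0$ the function is strictly convex, and there are two maximizers exactly when $\xi=-(k_1+k_2)\eta$. By Theorem~\ref{t2}(iv), the initial data at large distances and away from the direction of the step consist of the two backgrounds and one half-line soliton $(k_1,k_2)$ in $y>0$. This soliton lies to the left of the step if $\kappa_1+\kappa_2>0$, and to the right otherwise.

No further soliton is hidden along the step. As $y\to\pm\infty$ at fixed $x$, the limiting profiles are Darboux transforms of $\ub(x,0)$ by a single Weyl solution or by a positive solution with $\lambda=1$. Neither transformation creates an eigenvalue above $1$.

The Riemann data of \cite{RHB}, with $q>0$, correspond to the following values on the side of the initial soliton:
\begin{equation}\label{data}
\text{left: }\ k_{1,2}=\frac{q\mp\sqrt a}{\sqrt2},\qquad\qquad
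\text{right, after }y\to-y\text{: }\ k_{1,2}=-\frac{q\pm\sqrt a}{\sqrt2}.
\end{equation}
Admissible $\kappa_1,\kappa_2$ exist exactly when $R_->1$. This means $(q-\sqrt a)^2>2$ on the lower background, and only $q^2\ne a$ on the higher one.

We need two speeds. Let $w_c(\xi)$ be the function of appendix~\ref{app}, which decreases from $1$ to $0$ across the DSW. Define
\[
\xn=4\lambda_1+2\uR,\qquad
\xt=\begin{cases}-12\lambda_1&\text{for the RW},\\ 6-12\kappa_1^2&\text{for the DSW, if }\kappa_1^2\ge1,\\ w_c^{-1}(\kappa_1^2)&\text{for the DSW, if }\kappa_1^2<1.\end{cases}
\]
The nose always lies ahead of the mean flow. For $\lambda\neq\lambda_1$, also put
\[
D(\kappa)=-\frac{s(\xi,\kappa)-s(\xi,\kappa_1)}{\lambda-\lambda_1}.
\]

\begin{theorem}\label{t3}
Suppose that $\xi$ is not an edge. Every crest point has exactly two maximizers, and one of them is $\kappa_1$. The crest consists of parts of the upper and lower branches
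\[
\eta_+(\xi)=\inf\{D(\kappa):\kappa\in E,\ \lambda>\lambda_1\},\qquad
\eta_-(\xi)=\sup\{D(\kappa):\kappa\in E,\ \lambda<\lambda_1\},
\]
as follows.
\begin{enumerate}
\item[(i)] If $\kappa_1>0$, it is the upper branch over $\xi<\xt$.
\item[(ii)] If $\kappa_1+\kappa_2<0$, it is the lower branch over $\xi>\xt$.
\item[(iii)] If $\kappa_1<0<\kappa_1+\kappa_2$, it is the upper branch over $\xi<\xn$ together with the lower branch over $\xt<\xi<\xn$. They join at $\xi=\xn$, where the soliton has $q=0$ and $a=2(\lambda_1-\uR)$.
\end{enumerate}
Where $U$ is constant, the second maximizer on the branch $\eta_\pm$ has
\begin{equation}\label{kpm}
k=\min\Bigl\{k_2,\ -k_1\pm\sqrt{(k_1^2-X/4)_+}\Bigr\},
\end{equation}
except that in a low sector a value in $[-g,g]$ is replaced by $k(0)=\varsigma g$. The soliton there has $a=(k-k_1)^2/2$ and $q=(k+k_1)/\sqrt2$.
\end{theorem}

\begin{proof}
We first show that $(\kappa_1,\kappa_2]$ contains at most one maximizer.

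For constant $U$ we have $\Theta=U\eta+F(k)$, with $F=Xk+\eta k^2-4k^3$. The set $J=\{F'\ge0\}$ is an interval, possibly empty, on which $F$ is strictly increasing. A maximizer $\kappa>\kappa_1$ has $k\in J$, by comparison with its left neighbours. The only possible exception is $\kappa=0$ with $k=+g>0$. In that case $F(g)>F(-g)$, so $J$ meets $(-g,g)$.

Suppose that $k'<k''$ both come from maximizers in $(\kappa_1,\kappa_2]$. They cannot both lie in $J$. If $k'=g$ is exceptional, then $k''\in J$ forces $g\in J$, a contradiction. If $k''=g$ is exceptional, then $k'\in J$ forces $-g\in J$. This gives $F(k')<F(-g)<F(g)$, again a contradiction.

Inside the DSW we have $\Theta'=2\kappa(\eta-Z)$, where
\begin{equation}\label{Z}
Z(\kappa)=-\partial_\lambda s=\frac{6(\lambda-\mu)}{\kappa}\sqrt{1-\beta/\lambda}.
\end{equation}
By appendix~\ref{app}, $|Z|$ is strictly decreasing in $\kappa^2$ for $\kappa^2<w_c$ and strictly increasing afterwards. So $\{\Theta'\ge0\}$ is again an interval of strict increase, and the claim follows.

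It remains to locate the ties with $\kappa_1$. For $\lambda\neq\lambda_1$,
\[
\Theta(\kappa)-\Theta(\kappa_1)=(\lambda-\lambda_1)\bigl(\eta-D(\kappa)\bigr).
\]
Hence $\kappa_1$ is a maximizer exactly when $\eta_-\le\eta\le\eta_+$ and, if $-\kappa_1\in E$, also $s(\xi,\kappa_1)\ge0$. An endpoint $\eta_\pm$ of this interval is a crest point exactly when the extremum defining it is attained. The only other possible tie is with $-\kappa_1$, when $s(\xi,\kappa_1)=0$.

\emph{Constant $U$.} Put $z=k+k_1$ and $A=4k_1^2-X$. Then \eqref{sconst} gives
\[
D=4z-4k_1+A/z,\qquad s(\xi,\kappa_1)=-k_1A .
\]
The conditions $\lambda>\lambda_1$ and $\lambda<\lambda_1$ mean $z>0$ and $z<0$. For $A>0$, the function $D$ is convex on $z>0$, with its minimum at $z=\sqrt A/2$. It is concave on $z<0$, with its maximum at $z=-\sqrt A/2$, and this maximum is below the minimum. For $A\le0$, it is increasing on both half-lines. Restricting to the admissible $k$ gives \eqref{kpm}, together with the rule for $[-g,g]$.

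For $k_1>0$, the infimum is attained at some $k>k_1$ exactly when $X<-12k_1^2$. For $k_1<0$, the supremum is attained exactly when $X>-12k_1^2$. In every sector with constant $U$, these conditions read $\xi<\xt$ and $\xi>\xt$, respectively.

In case (iii) we also need $A\ge0$, which reads $\xi\le\xn$. For $A>0$ the infimum is attained, because $D\to+\infty$ as $z\downarrow0$. At $A=0$ both branches reach $\eta=-4k_1$, and the second maximizer has $k=-k_1$.

\emph{DSW interior.} If $\kappa$ and $\kappa_1$ have the same sign, $D(\kappa)$ is the mean of $Z$ with respect to $\lambda$ between $\lambda_1$ and $\lambda$. For $\kappa_1>0$, the infimum is therefore attained exactly when $\kappa_1^2<w_c(\xi)$, that is, when $\xi<\xt$.

For $\kappa_1<0$, note that $s$ is odd and strictly decreasing. So $D(\kappa)<D(-\kappa)$ for $0<\kappa<|\kappa_1|$, and only $\kappa\le0$ matters for the supremum. It is attained exactly when $\kappa_1^2>w_c(\xi)$, that is, when $\xi>\xt$.

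Finally, in case (iii) we have $s(\xi,\kappa_1)>0$ and $\eta_-<0<\eta_+$. The infimum is attained because $D\to+\infty$ as $\kappa\downarrow|\kappa_1|$.
\end{proof}

The square root in \eqref{kpm} reproduces the parabolic simple wave of \cite{RHB,RMBH}, and its two signs give the multivalued solution of \cite{RHB}.

\section{Specific cases}\label{s5}

We now apply Theorem~\ref{t3} with the data \eqref{data}, assuming $R_->1$. Here $a$ and $q$ denote the initial parameters. Statements attributed to \cite{RHB} refer to sections 4 and 5 of the arXiv version.

One criterion is common to all four cases. By \eqref{kpm}, a straight soliton carrying both incident invariants appears on the far side exactly when
\[
\xi_{\rm s}=6U-4k_2(k_2+2k_1),
\]
computed with the far-side values, lies beyond the far edge. This is the soliton-edge criterion for complete transmission in \cite{RHB}, and the transmitted parameters obey \eqref{law}. When it fails, a curved part of the crest may still get through.

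\subsection{RW--partial soliton}
This is case (ii), so the crest always crosses the RW. If $q>\sqrt a$, the second maximizer is $\kappa_2$ throughout the fan, and transmission is complete.

If $q<\sqrt a$, formula \eqref{kpm} gives $k=-g$ in the fan. The second invariant is frozen at $1$, and $\sigma=-1$. The straight soliton that emerges on the left has amplitude $\frac12(\sqrt{\lambda_1}-1)^2$. This agrees with \cite{RHB}, where the sign $\sigma$ was chosen on heuristic grounds and checked numerically.

\subsection{Partial soliton--RW}
If $q>\sqrt a+\sqrt2$, we are in case (i), and the crest never meets the RW.

If $\sqrt a>q+\sqrt2$, we are in case (iii). The upper branch crosses the fan with $k=\min\{k_2,-2k_1\}$. It turns at the nose ahead of the RW and returns through the fan with $k=-g$. Transmission is complete exactly when $\kappa_2<2|\kappa_1|$.

\paragraph{First correction.} Reference \cite{RHB} predicts total recession, meaning no interaction, whenever $\sqrt a<3q$. For
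\[
q+\sqrt2<\sqrt a<3q
\]
the exact crest instead crosses the RW twice. Both ends of the curved part recede, but its nose advances. For example, take $a=16$ and $q=2$. A wave of amplitude $2$ then appears at $\xi=10$, ahead of the edge $\xi=6$.

\subsection{Partial soliton--DSW}
If $q>\sqrt a$, we are in case (i). The crest stays behind the DSW when $q-\sqrt a\ge\sqrt2$. Otherwise it enters the DSW and ends inside, at $\xt$.

If $\sqrt a>q$, we are in case (iii). The crest always crosses the DSW, and its nose has speed $4R_-$ and amplitude $2R_-$. It then returns into the DSW.

\paragraph{Second correction.} Reference \cite{RHB} predicts that the returning part is always trapped. By Theorem~\ref{t3}, it emerges behind the trailing edge exactly when $\kappa_1^2>1$, that is, when
\[
\sqrt a-q>\sqrt2 .
\]
The simulation shown for this case in \cite{RHB} has $a=3$ and $q=0.5$. It lies outside this range.

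\subsection{DSW--partial soliton}
This is case (ii). The crest enters the DSW, and it emerges behind exactly when $\kappa_1^2>1$, that is, when $q+\sqrt a>2$. Otherwise it ends at $\xt$.

\paragraph{Third correction.} For $\sqrt a>q+\sqrt2$ the straight part of the soliton outruns the DSW. Reference \cite{RHB} predicts that the trailing curved part is then always trapped. For
\[
\sqrt a>\max\{q+\sqrt2,\ 2-q\}
\]
it instead passes through. For example, $a=9$ and $q=1$ give $\kappa_1^2=7$. By \eqref{kpm} with $X=-12$, the amplitude just behind the trailing edge is $19-2\sqrt{70}$, more than twice the height of the step.

The last two corrections have the same cause. The argument in \cite{RHB} continues the parabolic arc up to the leading edge of the DSW, where it violates the transmission condition. In the exact solution the second invariant stops decreasing when it reaches $\lambda_*=1$. The crest is straight, with $k=1$, for $4<\xi<8\sqrt{\lambda_1}-4$, and it enters the DSW at the threshold.

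\section{Discussion and conclusion}\label{s6}

The Riemann invariants $R_\pm$ of the soliton modulation equations are Floquet exponents of the heat operator of the mean flow. This explains why the transmission law is exact and why it survives transverse modulations of any size. The transmission condition expresses the existence of positive Floquet solutions. For a RW or DSW, superposing these solutions replaces the nonstrictly hyperbolic modulation system by a maximization. The maximization selects the branches of the multivalued solution and continues it through the oscillatory zone.

Three limitations should be kept in mind. First, the solutions \eqref{tau} share the large-scale Riemann data of a truncated soliton on a step, but they do not equal those data pointwise. They refute the three predictions above as consequences of the Riemann data alone. Extending their asymptotics to all initial conditions with the same large-scale limit would require a stability theorem. Second, the long-time results concern one-dimensional mean flows, away from the two edges. Third, Theorem~\ref{t1}(iii) shows that a soliton with $R_-<\lambda_*$ cannot be produced by the dressing \eqref{two}. A rigorous description of that trapped regime is not given here.

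\appendix
\section{Averages over the cnoidal wave}\label{app}

Let $Q(z)=z(z-\beta)(z-1)$. Then $\gamma'^2=4Q(\gamma)$ and $\gamma''=2Q'(\gamma)$. For $M_\kappa$ in \eqref{M},
\[
M_\kappa'+M_\kappa^2=\frac{Q(\lambda)-Q(\gamma)-Q'(\gamma)(\lambda-\gamma)}{(\lambda-\gamma)^2}=\lambda-U ,
\]
as required. Take $\kappa>0$ and put
\[
\Gamma=\frac1{M_\kappa-M_{-\kappa}}=\frac{\lambda-\gamma}{2\sqrt{Q(\lambda)}}.
\]
Differentiating the Riccati equation in $\lambda$ gives $(\Gamma\,\partial_\lambda M_\kappa)'=\Gamma-\partial_\lambda M_\kappa$. Hence $\partial_\lambda p=\langle\Gamma\rangle>0$.

Next, $\xi-4\lambda-2U=\xi-2-2\beta-4(\lambda-\gamma)$. It follows that $s=(\xi-2-2\beta)p-4\sqrt{Q(\lambda)}$, and
\[
\partial_\lambda s=\frac{N(\lambda)}{2\sqrt{Q(\lambda)}},\qquad
N(z)=(\xi-2-2\beta)\bigl(z-\langle\gamma\rangle\bigr)-4Q'(z).
\]
The last relation in \eqref{gp} says that $N(\beta)=0$. So $N=-12(z-\beta)(z-\mu)$, and comparing coefficients gives $\xi=6(\beta+2\mu-1)$. Since $s=0$ at $\kappa=0$, this proves \eqref{sdsw}.

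The number $\langle\gamma\rangle$ is the mean of $z$ on $(0,\beta)$ with weight $Q^{-1/2}$. Therefore $\int_0^\beta NQ^{-1/2}\,dz=0$. Equivalently, $\mu$ is the mean of $z$ on $(0,\beta)$ with weight
\[
\sqrt{\frac{\beta-z}{z(1-z)}} .
\]
In particular $0<\mu<\beta$. The ratio of this weight for a larger $\beta$ to that for a smaller $\beta$ increases with $z$. So $\mu$, and hence $\xi$, increases with $\beta$. Also $\mu\to\frac13$ as $\beta\to1$.

Finally, put $w=\kappa^2$ in \eqref{Z}. Then
\begin{equation}\label{logZ}
\frac{d}{dw}\log|Z|=\frac1{w+1-\mu}+\frac1{2(w+1-\beta)}-\frac1{2(w+1)}-\frac1{2w}.
\end{equation}
The numerator of this rational function is a cubic. The signs at the poles and at infinity place one zero in each of $(-\infty,-1)$, $(\mu-1,\beta-1)$ and $(0,\infty)$. So there is exactly one positive zero $w_c(\xi)$, and the sign changes there from negative to positive.

For $w>0$, the right side of \eqref{logZ} increases with $\mu$ and $\beta$. Thus $w_c$ is continuous and strictly decreasing in $\xi$. As $\beta\to0$, the right side tends to $(w+1)^{-1}-(2w)^{-1}$, so $w_c\to1$. As $\beta\to1$, it tends to $(w+\frac23)^{-1}-\frac12(w+1)^{-1}>0$, so $w_c\to0$.

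\end{document}
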